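\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Lt}{\tilde L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable and Unstable Breathers in the Band Gaps of Periodic Granular Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Floquet stability of gap breathers in infinite, precompressed Hertzian chains with any number of beads per cell.
Below each band edge that satisfies an explicit spectral condition, we construct exponentially localized breathers of every small action.
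We prove that they have no unstable multiplier near $1$, although this point belongs to the acoustic spectrum, and that they are spectrally stable unless two phonon frequencies add up nontrivially to a multiple of the edge frequency.
This yields stable breathers in dimers of mass ratio above four, in an explicit family of trimers, and in chains of any period with one heavy bead per cell, where the range of actions is independent of the heavy mass.
When half the edge frequency lies in a band, we find the threshold and growth rates of a period-doubling instability.
It follows that the greater robustness of higher gap breathers, reported in numerical studies, is not a general rule: for an open set of trimers, the small ground states of the first gap are stable and those of the top gap are unstable.
\end{abstract}

\maketitle

\section{Introduction}

Chains of elastic beads in Hertzian contact are a standard setting for the study of nonlinear lattice waves \cite{nesterenko,review}.
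A static load gives such a chain a linear spectrum, and a periodic arrangement of materials opens gaps in it.
The gaps can host discrete breathers, i.e., time-periodic, spatially localized vibrations.
These were observed in granular dimers in Ref.~\cite{boechler} and analyzed numerically in Ref.~\cite{theocharis}.

Hoogeboom and Kevrekidis \cite{HK} turned to cells of three and four beads.
By numerical continuation they found breathers in each finite gap, and their Floquet computations indicated that those of the highest gap are the most robust.
They proposed this as a generic feature, possibly due to the out-of-phase structure of the modes.
Our aim is to prove when gap breathers are stable, and thereby to determine the scope of that proposal.

On the rigorous side, breathers in diatomic Fermi--Pasta--Ulam (FPU) chains are known to exist at large mass ratio \cite{LSM} and at small amplitude \cite{JN}; see also Ref.~\cite{AKK} for variational methods and Ref.~\cite{SX} for recent work on finite chains.
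Less is known about stability.
The closest results are those of Yoshimura \cite{yoshimura}, for finite diatomic chains near the anti-continuous limit, and the computer-assisted proofs of Arioli and Koch \cite{AK}, whose stable examples all have an on-site potential.
The energy criterion of Ref.~\cite{KCP} detects changes of stability at the multiplier $1$, but does not control the rest of the spectrum.
An infinite granular chain has no on-site potential, so its acoustic band reaches the multiplier $1$.
The phase mode is then embedded in the continuous spectrum, as is any slow oscillation of the breather's position, whose restoring force is too weak to be seen in an amplitude expansion.
We are not aware of a previous proof of spectral stability for gap breathers in this situation.

After fixing the model (Sec.~II), we treat chains of arbitrary period in Sec.~III.
We construct breathers as minimax points of the energy at fixed action (Theorem~\ref{t:exist}).
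Our main result (Theorem~\ref{t:stab}) confines their unstable multipliers to a neighborhood of the overlaps of phonon arcs, away from $1$, and so gives spectral stability when there is no such overlap.
Theorem~\ref{t:unst} shows that an overlap can indeed cause instability.
In Sec.~IV we apply these results to trimers and other chains, and Sec.~V lists what remains open.

Several ingredients are classical.
The link between constrained minimality and stability comes from solitary wave theory \cite{CL,GSS}, and the existence proof uses concentration compactness \cite{lions}, as in Ref.~\cite{weinstein}.
Krein signatures and the danger of overlapping phonon arcs are discussed in Refs.~\cite{aubry,MS,MA,FW}.
The reduction of the parametric decay of a localized pump to a Zakharov--Shabat problem is familiar from three-wave interactions \cite{KRB}.
The main new step is an exact energy estimate near the multiplier $1$, which needs no expansion of any eigenvalue.

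\section{Theoretical Setup}

Under a load $F_0>0$, the bead displacements $u_n$, $n\in\mathbb Z$, obey
\begin{equation}
m_n\ddot u_n=A_{n-1}[\delta_{n-1}+u_{n-1}-u_n]_+^{3/2}-A_n[\delta_n+u_n-u_{n+1}]_+^{3/2},
\end{equation}
where $\delta_n=(F_0/A_n)^{2/3}$, and the positive sequences $m_n$ and $A_n$ have period $P$.
No reflection symmetry of the cell is assumed.
Let $K_n=3F_0/(2\delta_n)$ be the contact stiffness, and set
\[
w_n=\sqrt{m_n}\,u_n,\qquad x_n=(Bw)_n=\sqrt{K_n}\,(u_n-u_{n+1}),\qquad a_n=\sqrt{K_n}/(6F_0).
\]
We call $x$ the strain. The equations become
\begin{equation}\label{e:motion}
\ddot w+B^*U'(Bw)=0,\qquad U_n'(x)=\frac{[1+4a_nx]_+^{3/2}-1}{6a_n}=x+a_nx^2-\tfrac23a_n^2x^3+O(x^4),
\end{equation}
with $U_n(0)=0$.

For a motion of frequency $\omega$ we use the phase $\tau=\omega t$. A prime on a function of $\tau$ denotes $\partial_\tau$.
We write $\langle\cdot,\cdot\rangle$ for the product of $\ell^2(\mathbb Z)$, antilinear in the first entry, $(\cdot,\cdot)$ for its average over $\tau$, and $\|\cdot\|$ for either norm.
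A periodic motion is described by a pair $z=(w,y)$, where from now on $w$ is the oscillating part of the displacement, of zero mean, and $y$ is the static strain. Thus $x=Bw+y$.
Such pairs form a Hilbert space $\X$ with $\|z\|_\X^2=\|w'\|^2+\|y\|^2$, and $\sup_{n,\tau}|x_n|\le C\|z\|_\X$.
Critical points of
\begin{equation}
S_\omega(z)=\frac1{2\pi}\int_0^{2\pi}\sum_nU_n(x_n)\,d\tau-\frac{\omega^2}2\|w'\|^2
\end{equation}
solve $\omega^2w''+B^*U'(x)=0$ with $U'(x)$ of zero mean, and hence give solutions of Eq.~\eqref{e:motion}.
Their action is $I=\omega\|w'\|^2$, and their energy is $\omega I+S_\omega$.

Let $Q=U''(x)$ along such a solution, with $x_n\to0$ as $|n|\to\infty$.
Perturbations $p$ of the strain and $q$ of the velocity evolve in $\ell^2\times\ell^2$ by $\dot p=Bq$, $\dot q=-B^*Qp$.
The breather is \emph{spectrally stable} if the spectrum of the monodromy operator lies on the unit circle.
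For $Q=1$ the evolution is unitary, and $Q-1$ is compact on $\ell^2$.
The monodromy is therefore an invertible compact perturbation of a unitary operator, and its spectrum off the circle consists of eigenvalues $\mu=e^{2\pi\lambda/\omega}$ with $\re\lambda\ne0$.
Write the corresponding solution as $e^{\lambda t}(p,q)$ with $p,q$ periodic, and put $\eta=(\omega\partial_\tau+\lambda)^{-1}q$. Then $p=B\eta$ and
\begin{equation}\label{e:floquet}
(\omega\partial_\tau+\lambda)^2\eta+B^*QB\eta=0,\qquad \eta\ne0.
\end{equation}
Conversely, each periodic, $\ell^2$-valued solution of Eq.~\eqref{e:floquet} with $\re\lambda\neq0$ gives a multiplier.

\section{Chains of Arbitrary Period}

\subsection{Linear Spectrum}

The periodic Jacobi matrices $L=B^*B$ and $\Lt=BB^*$ have the same Bloch eigenvalues $\Omega_1(\theta)^2\le\dots\le\Omega_P(\theta)^2$, where $\theta$ is the phase shift per cell.
We recall the following facts \cite[Ch.~7]{teschl}.
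Each $\Omega_i$ is even, and has nonzero derivative on $(0,\pi)$.
The bands have disjoint interiors.
At an edge of an open gap the eigenvalue is simple and has nonzero second derivative.
We denote the set of all phonon frequencies $\Omega_i(\theta)\ge0$ by $\Sigma$.

Fix a band $j\ge2$ with an open gap below it. Its lower edge is $\omega_*=\Omega_j(\theta_*)$, with $\theta_*\in\{0,\pi\}$.
Replacing $(t,w,B)$ by $(\omega_*t,\omega_*w,B/\omega_*)$, we take $\omega_*=1$ throughout this section.
Let $b$ be the width of the band. We assume that, for some $d>0$,
\begin{equation}\tag{H}
\Sigma\cap(1-d,1)=\emptyset,\qquad \dist\bigl(\Sigma,\,[\sqrt3,2]\cup\{3,4,\dots\}\bigr)\ge d .
\end{equation}
Condition (H) holds for some $d$ whenever $\max\Sigma<\sqrt3$.
In Theorems~\ref{t:exist} and \ref{t:stab}, the positive constants $c,C,I_0$ depend only on $d$, $P$, an upper bound for $\|B\|$, and positive upper and lower bounds for the $a_n$.
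In particular, they do not depend on $b$.

\subsection{Existence of Discrete Breathers}

\begin{theorem}\label{t:exist}
Assume (H). For every $0<I\le I_0$ there is a breather of action $I$ with exponentially localized strain, $\sup|x_n|\le C\sqrt I$, and
\begin{equation}\label{e:freq}
1-CI\le\omega<\min\{1,\;1+Cb-cI\}.
\end{equation}
\end{theorem}

We call any of the breathers obtained in the following proof a \emph{ground state}.

\begin{proof}
\emph{Reduction.}
Let $\X_c\subset\X$ consist of the first harmonics $\phi=\re(We^{i\tau})$ with $W$ in the spectral subspace $\{L\ge1\}$. Write $Z=BW$, so that $\|W\|\le\|Z\|\le C\|W\|$.
The orthogonal complement of $\X_c$ is $\X_r=\X_-\oplus\X_+$.
Here $\X_-$ is spanned by the harmonics $k\ne0$ with amplitudes in $\{L<k^2\}$, while $\X_+$ contains the remaining harmonics $|k|\ge2$ and the static strain.
The quadratic part of $S_\omega$ does not couple these three spaces.
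By (H), it is uniformly negative on $\X_-$ and uniformly positive on $\X_+$ for $|\omega-1|\le d_0$, with $d_0$ small.

For small $\phi$, the implicit function theorem gives a unique small $r=r(\phi,\omega)\in\X_r$ at which $S_\omega(\phi+r)$ is stationary in $r$.
It is smooth, and $\|r\|_\X+\|\partial_\omega r\|_\X\le C\|Z\|_4^2$.
Define $G_\omega$ and $N_\omega$ by
\[
G_\omega(\phi)=S_\omega(\phi+r)=\tfrac12(\phi,(L-\omega^2)\phi)-N_\omega(\phi).
\]
At leading order, $r$ is forced by $a(B\phi)^2=\frac a2[|Z|^2+\re(Z^2e^{2i\tau})]$.
Its strain is therefore
\[
-\tfrac12a|Z|^2+\tfrac12\re\bigl[\Lt(4\omega^2-\Lt)^{-1}(aZ^2)\,e^{2i\tau}\bigr],
\]
with an error of norm $O(\|Z\|_\infty\|Z\|_4^2)$.
These two terms contribute $\frac18\|aZ^2\|^2$ and $-\frac1{16}\langle aZ^2,\Lt(4\omega^2-\Lt)^{-1}aZ^2\rangle$ to $N_\omega$.
The quartic term of $U$ contributes $\frac1{16}\|aZ^2\|^2$, and $(B\phi)^3$ has zero mean. Adding these,
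\begin{equation}\label{e:quartic}
N_\omega(\phi)=\tfrac14\bigl\langle aZ^2,(3\omega^2-\Lt)(4\omega^2-\Lt)^{-1}aZ^2\bigr\rangle+O(\|Z\|_\infty\|Z\|_4^4).
\end{equation}
Stationarity in $r$ gives $DN_\omega(\phi)\phi=-(U'(x)-x,B\phi)$. The same substitution shows that this equals four times the leading term of Eq.~\eqref{e:quartic}, with an error of the same order.
By (H), the operator in Eq.~\eqref{e:quartic} is uniformly positive. Hence, for small $\phi$,
\begin{equation}\label{e:super}
c\|Z\|_4^4\le3N_\omega(\phi)\le DN_\omega(\phi)\phi\le C\|Z\|_4^4 .
\end{equation}
Stationarity also gives $\partial_\omega G_\omega=-\omega\|w'\|^2=-\omega\|\phi\|^2+O(\|\phi\|^4)$, where $w$ is the oscillating part of $\phi+r$.
Similarly $\partial_\omega^2G_\omega=-\|\phi\|^2+O(\|\phi\|^4)$, so $G_\omega$ is concave in $\omega$.

\emph{The minimax problem.}
Set
\[
E_I(\phi)=\max_{|\omega-1|\le d_0}[\omega I+G_\omega(\phi)],\qquad e(I)=\inf_{\|\phi\|^2\le2I}E_I(\phi).
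\]
With $s=\omega-1$ and $T=(\phi,(L-1)\phi)\ge0$,
\begin{equation}\label{e:expand}
\omega I+G_\omega(\phi)=I+s(I-\|\phi\|^2)-\tfrac12s^2\|\phi\|^2+\tfrac12T-N_\omega(\phi).
\end{equation}
If $\|\phi\|^2=I$, this gives $E_I(\phi)\le I+T/2-c\|Z\|_4^4$.
A Bloch packet of band $j$ with spectral width $\ell$ about $\theta_*$ has $T=O(I\ell^2)$, while $\|Z\|_4^4$ is of order $I^2\ell$. Taking $\ell$ small yields $e(I)<I$.

A second test function gives a uniform bound.
The projection $\Pi_j$ of $\Lt$ onto band $j$ has trace one per cell, so one of its diagonal entries is at least $1/P$.
Taking $Z$ proportional to the corresponding column of $\Pi_j$ gives $\|Z\|_\infty^2\ge\|Z\|^2/P$ and $T\le CbI$. Thus $e(I)\le I+CbI-cI^2$.

Now let $\|\phi\|^2\le 2I$ and $E_I(\phi)<I$. Taking $s=\pm\sqrt I$ and $s=0$ in Eq.~\eqref{e:expand}, we find
\begin{equation}\label{e:apriori}
\|\phi\|^2=I+O(I^{3/2}),\qquad \tfrac12T+I-E_I(\phi)\le C\|Z\|_4^4 .
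\end{equation}
So $\phi$ is interior to the ball, and the maximum in $\omega$ is attained at a unique interior point.
Along a minimizing sequence, $\|Z\|_4$ and hence $\|Z\|_\infty$ stay away from zero.
For $t>1$ with $tI\le I_0$, Eq.~\eqref{e:super} implies $N_\omega(\sqrt t\,\phi)\ge t^{3/2}N_\omega(\phi)$, and so $e(tI)<t\,e(I)$.
Thus $e(I)/I$ is strictly decreasing, and
\begin{equation}\label{e:sub}
e(I)<e(I_1)+e(I-I_1),\qquad 0<I_1<I .
\end{equation}

\emph{Compactness.}
Take a minimizing sequence $\phi_m$ whose maximizing frequencies converge to $\omega$.
After translations by whole cells, a subsequence converges weakly to some $\phi\ne0$. Put $\tilde\phi_m=\phi_m-\phi$.

Weak convergence in $\X$ implies uniform convergence at each site.
Any weak limit of $r(\tilde\phi_m,\omega)$ therefore solves the equation for $r(0,\omega)$, and so vanishes.
It follows that the pointwise product of the strains $x$ of $\phi+r(\phi,\omega)$ and $\tilde x_m$ of $\tilde\phi_m+r(\tilde\phi_m,\omega)$ tends to zero in norm.
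Since $U'(x+\tilde x)-U'(x)-U'(\tilde x)=O(|x\tilde x|)$, the sum $r(\phi,\omega)+r(\tilde\phi_m,\omega)$ solves the equation for $r(\phi_m,\omega)$ up to $o(1)$, and so differs from it by $o(1)$.
Consequently $G_\omega(\phi_m)=G_\omega(\phi)+G_\omega(\tilde\phi_m)+o(1)$, and the same holds for $\partial_\omega G_\omega$.

Let $I_1=-\partial_\omega G_\omega(\phi)>0$. Then $-\partial_\omega G_\omega(\tilde\phi_m)\to I_2=I-I_1\ge0$.
If $I_2>0$, then $\phi$ and eventually $\tilde\phi_m$ lie in the balls defining $e(I_1)$ and $e(I_2)$. Concavity in $\omega$ gives
\[
e(I)=E_{I_1}(\phi)+E_{I_2}(\tilde\phi_m)+o(1)\ge e(I_1)+e(I_2)+o(1),
\]
contrary to Eq.~\eqref{e:sub}. Hence $I_2=0$, $\tilde\phi_m\to0$, and $\phi$ is a minimizer.

\emph{Frequency and decay.}
The point $(\phi+r,\omega)$ is critical for $\omega I+S_\omega(z)$, so it is a periodic solution of action $I$.
It satisfies $(\phi,(L-\omega^2)\phi)=DN_\omega(\phi)\phi$. By Eq.~\eqref{e:super},
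\begin{equation}\label{e:shift}
G_\omega(\phi)>0,\qquad (1-\omega^2)\|\phi\|^2\le C\|Z\|_4^4 .
\end{equation}
The first inequality gives $\omega<e(I)/I$, and Eq.~\eqref{e:freq} follows.

Finally, $g=U'(x)$ has zero mean, and its harmonics satisfy $g_k=k^2\omega^2(\Lt-k^2\omega^2)^{-1}(x-g)_k$.
No $k\omega$ with $k\ge1$ lies in $\Sigma$, so the matrix entries of these operators decay exponentially, uniformly in $k$.
Since $x-g=O(g^2)$, the norms $s_n$ of $g$ at site $n$ in $L^2(d\tau)$ obey
$s_n\le\sum_{n'}e^{-\varkappa|n-n'|}\epsilon_{n'}s_{n'}$, for some $\varkappa>0$ and some $\epsilon_{n'}\to0$.
Multiplying by $\min\{e^{\varkappa|n|/2},M\}$, absorbing the terms with large $|n'|$, and letting $M\to\infty$ proves exponential decay.
\end{proof}

\subsection{Stability of Discrete Breathers}

As $I\to0$, the phonons of positive frequency fill the arcs $\A=\{e^{2\pi i\Omega}:\Omega\in\Sigma\}$ of the unit circle.
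Those of negative frequency, which have the opposite Krein signature, fill the conjugate arcs $\bar\A$.
Both sets contain $1$.

\begin{theorem}\label{t:stab}
Assume (H) and $0<I\le I_0$. Every Floquet multiplier $\mu$ of a ground state with $|\mu|\ne1$ satisfies
\begin{equation}\label{e:location}
|\mu-1|\ge c,\qquad \dist(\mu,\A)+\dist(\mu,\bar\A)\le C\sqrt I .
\end{equation}
In particular, all ground states of sufficiently small action are spectrally stable if $\A\cap\bar\A=\{1\}$, that is, if
\begin{equation}\tag{NR}
\Omega,\Omega'\in\Sigma\ \text{ and }\ \Omega+\Omega'\in\mathbb Z\quad\Longrightarrow\quad\Omega,\Omega'\in\{0,1\}.
\end{equation}
\end{theorem}

We first record what the construction says about the Hessian $h$ of $\omega I+S_\omega(z)$ in the variables $(z,\omega)$.
We extend $h$ to a Hermitian form, and identify a periodic function $\xi$ of mean $\xi_0$ with $(\xi-\xi_0,B\xi_0)\in\X$.
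With $\Ht=B^*QB+\omega^2\partial_\tau^2$,
\begin{equation}\label{e:hess}
h\bigl((\zeta,s),(\xi,\sigma)\bigr)=(\zeta,\Ht\xi+2\omega\sigma w'')-\bar s\,\bigl[2\omega(w',\xi')+\sigma\|w'\|^2\bigr].
\end{equation}
A subscript ``$-$'' on a function denotes its orthogonal projection onto $\X_-$. This projection commutes with $L$ and $\partial_\tau$.
At a ground state,
\begin{equation}\label{e:sizes}
\|w'\|^2=I/\omega,\qquad \|w''\|+\sup|Q-1|\le C\sqrt I,\qquad \|w_-'\|\le CI .
\end{equation}

\begin{lemma}\label{l:minimax}
On $\Y_-=\X_-\times\mathbb C$ one has $h\le-c(\|\zeta'\|^2+I|s|^2)$. On the $h$-orthogonal complement of $\Y_-$ one has $h\ge0$.
\end{lemma}

\begin{proof}
On $\Y_-$, the diagonal terms of Eq.~\eqref{e:hess} are at most $-c\|\zeta'\|^2$ and $-I|s|^2/\omega$.
The cross term is $O(I|s|\|\zeta'\|)$ by Eq.~\eqref{e:sizes}. This proves the first claim.

The form $h$ is uniformly positive on $\X_+$.
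Subtracting from a vector of $\X_+$ its $h$-orthogonal projection onto $\Y_-$ can only increase $h$.
Thus, in $\Y=\Y_-\oplus\X_+$, the $h$-orthogonal complement of $\Y_-$ is uniformly positive, and $h$ is nondegenerate on $\Y$.
Now $E_I$ is obtained by eliminating exactly the variables $(r,\omega)$ that span $\Y$.
Its Hessian is therefore the restriction of $h$ to the $h$-orthogonal complement of $\Y$, and this is nonnegative at a minimizer.
These two complements are $h$-orthogonal, and together they span the complement of $\Y_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Let $\eta$ solve Eq.~\eqref{e:floquet}, with $\re\lambda\ne0$ and $\nu=\im\lambda\in[-\omega/2,\omega/2]$.
Differentiating $\|p\|^2+\|q\|^2$ along the linearized flow shows that $|\re\lambda|\le C\sqrt I$.

\emph{No exponent is close to zero.}
The phase mode satisfies $\Ht w'=0$.
Write $\eta=\xi+\beta w'$ with $(w',\xi)=0$, and put $\sigma=\lambda\beta$. Then Eq.~\eqref{e:floquet} reads
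\begin{equation}\label{e:reduced}
\Ht\xi+2\omega\sigma w''=-\lambda f,\qquad f=2\omega\xi'+\lambda\xi+\sigma w' .
\end{equation}
Pairing with $w'$ and dividing by $\lambda$ gives
\begin{equation}\label{e:constraint}
2\omega(w',\xi')+\sigma\|w'\|^2=0 .
\end{equation}
In particular $\xi\ne0$, since otherwise $\sigma=0$ and $\eta=0$.
Integration by parts and Eq.~\eqref{e:sizes} also give $|\sigma|\le CI^{-1/2}\|\xi\|$.
For $V=(\xi,\sigma)$, Eqs.~\eqref{e:hess}, \eqref{e:reduced} and \eqref{e:constraint} yield
\begin{equation}\label{e:weak}
h\bigl((\zeta,s),V\bigr)=-\lambda(\zeta,f)\qquad\text{for all }(\zeta,s).
\end{equation}

Taking $(\zeta,s)=V$, we get $h(V,V)=-\lambda[2\omega(\xi,\xi')+\lambda\|\xi\|^2]$.
The left side is real, $(\xi,\xi')$ is imaginary, and $\re\lambda\ne0$.
This forces $\omega(\xi,\xi')=-i\nu\|\xi\|^2$, and we obtain the exact identity
\begin{equation}\label{e:identity}
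h(V,V)=-|\lambda|^2\|\xi\|^2 .
\end{equation}
We now show that, for small $\lambda$, the negative directions of $h$ cannot supply this amount.

We have $|\sigma|\|w_-'\|\le C\sqrt I\|\xi\|$.
Taking $(\zeta,s)=(\xi_-,0)$ in Eq.~\eqref{e:weak}, and using the negativity of $L+\omega^2\partial_\tau^2$ on $\X_-$, we get for $|\lambda|\le1$
\[
c\|\xi_-'\|^2\le C|\lambda|\,\|\xi_-'\|^2+C\sqrt I\,\|\xi\|\,\|\xi_-'\| .
\]
Hence there is a constant $c_0>0$ such that, if $|\lambda|\le c_0$, then $\|\xi_-'\|\le C\sqrt I\|\xi\|$ and so $\|f_-\|\le C\sqrt I\|\xi\|$.

Suppose that $|\lambda|\le c_0$, and let $V_0=(\zeta,s)$ be the $h$-orthogonal projection of $V$ onto $\Y_-$.
By Lemma~\ref{l:minimax} and Eq.~\eqref{e:weak},
\[
c\|\zeta'\|^2\le-h(V_0,V_0)=|h(V_0,V)|\le C\sqrt I\,|\lambda|\,\|\xi\|\,\|\zeta'\| .
\]
Thus $-h(V_0,V_0)\le CI|\lambda|^2\|\xi\|^2$. The second part of the lemma then gives
\[
h(V,V)\ge h(V_0,V_0)\ge-CI|\lambda|^2\|\xi\|^2 .
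\]
This contradicts Eq.~\eqref{e:identity} once $CI_0<1$.
Therefore $|\lambda|>c_0$, and $|\nu|\ge c_0/2$ for small $I_0$. This is the first part of Eq.~\eqref{e:location}.

\emph{Both Krein signatures must be resonant.}
Expand $\eta=\sum_k\eta_ke^{ik\tau}$, and let $\nu_k=k\omega+\nu$. By the previous step, $|\nu_k|\ge c$ for every $k$.
With $z_k=k\omega-i\lambda$,
\begin{equation}\label{e:harm}
(L-z_k^2)\eta_k=-\bigl(B^*(Q-1)B\eta\bigr)_k .
\end{equation}
Since $(\eta,B^*QB\eta)=\sum_kz_k^2\|\eta_k\|^2$ is real, we have $\sum_k\nu_k\|\eta_k\|^2=0$.
So the indices with $\nu_k>0$ and those with $\nu_k<0$ each carry half of $\sum_k|\nu_k|\|\eta_k\|^2\ge c\|\eta\|^2$.

Suppose that $\dist(|\nu_k|,\Sigma)\ge\Delta$ for all indices in one of these two classes.
For those indices $|\Omega^2-z_k^2|\ge\Delta|\nu_k|$ on $\Sigma$, and Eq.~\eqref{e:harm} bounds their share of the sum by $CI\Delta^{-2}\|\eta\|^2$.
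Hence $\Delta\le C\sqrt I$.
Each class thus contains an index, necessarily bounded, with $\dist(|\nu_k|,\Sigma)\le C\sqrt I$.
Since $\omega=1+O(I)$, this is the second part of Eq.~\eqref{e:location}.

Under (NR), the compact sets $\A$ and $\bar\A$ are disjoint outside the disk $|\mu-1|<c/2$. Then Eq.~\eqref{e:location} has no solution for small $I$.
\end{proof}

The threshold for $I$ in the last step depends only on $c$, $C$, and the distance between the two sets outside that disk.

\subsection{Period-Doubling Instability}

We next show that (NR) cannot simply be dropped. Here the chain is fixed and $I\to0$.
Write $\Omega_j(\theta)^2=1+D(\theta-\theta_*)^2+\dots$, where $D>0$.
Let $\chi$ be the real edge eigenvector of $\Lt$, with unit norm over one cell, and let $\Lt_0$ be the restriction of $\Lt$ to $P$-periodic sequences. Define
\[
\gamma=\bigl\langle a\chi^2,(3-\Lt_0)(4-\Lt_0)^{-1}a\chi^2\bigr\rangle_{\rm cell}>0,\qquad \alpha=\sqrt{D/\gamma},\qquad \eps=I/\alpha^2 .
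\]
The Appendix shows that, after shifts in time and by whole cells, the ground states satisfy
\begin{equation}\label{e:profile}
x_n(\tau)=\eps\alpha\,\chi_n\sech(\eps l)\cos\tau+o(\eps),\qquad \omega=1+O(\eps^2),
\end{equation}
uniformly in $n$ and $\tau$, where $l=\lfloor n/P\rfloor$ is the cell index.

\begin{theorem}\label{t:unst}
Assume (H) and $\theta_*=0$.
Suppose that $\Omega_i(\theta_1)=\frac12$ for some band $i$ and some $\theta_1\in(0,\pi)$, and that $\frac32,\frac52,\dots\notin\Sigma$.
Let $\psi$ be the corresponding Bloch eigenvector of $\Lt$, with unit norm over one cell, and set
\[
v=\Omega_i'(\theta_1),\qquad \Gamma=\sum_{\rm cell}a_n\chi_n|\psi_n|^2,\qquad \mathcal N=\frac{\alpha|\Gamma|}{4|v|}.
\]
For each integer $1\le m<\mathcal N+\frac12$, the ground states have a multiplier
\begin{equation}
\mu=-\exp\bigl[2\pi\eps(\Lambda_m+o(1))\bigr],\qquad \Lambda_m=|v|\bigl(\mathcal N-m+\tfrac12\bigr).
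\end{equation}
In particular, if $\mathcal N>\frac12$, all ground states of small action are unstable.
The $\Lambda_m$ are the only limits with positive real part of the scaled exponents $(\lambda-i\omega/2)/\eps$.
\end{theorem}

\begin{proof}
Put $\lambda=i\omega/2+\eps\Lambda$, with $\Lambda$ in a compact subset of $\re\Lambda>0$. Then $z_k=(k+\frac12)\omega-i\eps\Lambda$.
By Eq.~\eqref{e:harm}, $\lambda$ is an exponent if and only if $1+\eps RM$ has a kernel, where
\[
R=\bigoplus_k\Lt(\Lt-z_k^2)^{-1},\qquad M=\frac{Q-1}\eps=2\alpha\,a_n\chi_n\sech(\eps l)\cos\tau+o(1).
\]
The operator $RM$ is analytic in $\Lambda$. It is compact, since $R$ decays in $k$ and $M$ decays in $n$.

Only the harmonics $k=0,-1$ of band $i$ are resonant.
Consider four envelopes $f^\pm,g^\pm\in L^2(\mathbb R)$, with Fourier variable $\kappa'$ restricted to $|\kappa'|\le\eps^{-1/2}$.
Let $J$ be the isometry \eqref{e:synth} that sends them to packets of this band at $\theta=\pm\theta_1+\eps\kappa'$, in the harmonics $0$ and $-1$, respectively.
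Outside these windows, $\eps R=O(\sqrt\eps)$.
Inside them, $\Omega_i=\frac12\pm\eps v\kappa'+O(\eps^2\kappa'^2)$. Hence
\[
\eps R=JR_0J^*+O(\sqrt\eps),\qquad R_0=\frac1{4(\pm v\kappa'+i\Lambda)}\ \text{ on }f^\pm,\qquad R_0=\frac1{4(\pm v\kappa'-i\Lambda)}\ \text{ on }g^\pm .
\]

Let $\Pi$ be the cutoff to $|\kappa'|\le\eps^{-1/2}$. Let $M_0$ exchange $f^\pm$ with $g^\pm$ and multiply by $\alpha\Gamma\sech X$. Then, in operator norm,
\[
J^*MJ=\Pi M_0\Pi+o(1).
\]
To see this, freeze the Bloch vectors at $\pm\theta_1$, which costs $O(\sqrt\eps)$, and approximate $\sech$ uniformly by band-limited functions.
By Poisson summation, the sums over cells then equal the corresponding integrals, and the terms coupling $\theta_1$ to $-\theta_1$ vanish.
Since $M_0R_0$ is compact, it follows that $J^*MJR_0\to M_0R_0$ in norm. The identity
\[
(1+JR_0J^*M)^{-1}=1-JR_0(1+J^*MJR_0)^{-1}J^*M
\]
shows that $(1+\eps RM)^{-1}$ exists and is uniformly bounded, for small $\eps$, on any compact set where $1+R_0M_0$ is invertible.

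Multiply $g^\pm$ by a constant phase and, where needed, reflect $X$.
The kernel equation of $1+R_0M_0$ then becomes two copies of the Zakharov--Shabat problem
\[
\Bigl(\frac\Lambda{|v|}-\partial_X\Bigr)f=\mathcal N\sech(X)\,g,\qquad \Bigl(\frac\Lambda{|v|}+\partial_X\Bigr)g=\mathcal N\sech(X)\,f .
\]
Its eigenvalues in $\re\Lambda>0$ are exactly the positive numbers $\Lambda_m$ \cite{SY}.
For $m=1$ one checks directly that $(f,g)=\sech^{\mathcal N}(X)\,(e^{-X/2},e^{X/2})$ is an eigenfunction.
This proves the last claim of the theorem.

Finally, let $u$ be a unit kernel vector at $\Lambda_m$. Then $(1+\eps RM)J\Pi u\to0$ there, while $\|J\Pi u\|\to1$.
The inverse is uniformly bounded on any small circle about $\Lambda_m$.
If it existed throughout the enclosed disk, the maximum principle would bound it at the center, a contradiction.
So the disk contains an exponent for all small $\eps$.
\end{proof}

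The pump amplitude is of order $\eps$ and its width is of order $1/\eps$, which is why the threshold $\mathcal N=\frac12$ does not involve the action.
The growth rate, of order $\eps$, is much larger than the rate $\eps^2$ of the nonlinear Schr\"odinger envelope dynamics.

\section{A-A-S Chain}

\subsection{Linear Spectrum}

Following Ref.~\cite{HK}, consider a cell of two identical beads (a) and a third bead (s), of arbitrary materials.
Let $\rho=m_a/m_s$ and $\kappa=K_{aa}/K_{as}$, and measure frequencies in units of $\sqrt{K_{as}/m_a}$.
At $\theta=0$ the squared frequencies are $0$, $1+2\rho$ and $1+2\kappa$.
At $\theta=\pi$ they are $1$ and the roots $z_-<z_+$ of
\begin{equation}\label{e:roots}
z^2-(1+2\kappa+2\rho)z+4\kappa\rho=0 .
\end{equation}
For $\rho<\min\{\kappa,\frac12\}$, the left side is negative at $z=1$ and at $z=1+2\kappa$. The three bands are therefore
\[
\Sigma_1=[0,\sqrt{z_-}],\qquad \Sigma_2=[1,\sqrt{1+2\rho}],\qquad \Sigma_3=[\sqrt{1+2\kappa},\sqrt{z_+}],
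\]
with $z_+<1+2\kappa+2\rho$ and $z_-<4\kappa\rho/(1+2\kappa)$.
The first gap has $\omega_*=1$ and $\theta_*=\pi$.
The top gap has $\omega_*=\sqrt{1+2\kappa}$ and $\theta_*=0$, and it always satisfies (H), since $z_+<2\omega_*^2$.

\subsection{Existence and Stability of Discrete Breathers}

\begin{corollary}\label{c:trimer}
(i) If $\rho\le\frac18$ and $0.71\le\kappa<\frac32$, the top gap ground states of small action are spectrally stable.

(ii) For each $\rho\le\frac16$ there is a $\kappa_1>\frac32$ with the following property. If $\frac32<\kappa<\kappa_1$, the ground states of small action are spectrally stable in the first gap and unstable in the top gap.
\end{corollary}

\begin{proof}
(i) Here $1.555<\omega_*<2$, $\sqrt{z_-}<\sqrt3/4$, $\sqrt{1+2\rho}\le\sqrt5/2$ and $\sqrt{z_+}<\omega_*+0.09$.
Since $\sqrt3/4+\sqrt5/2<1.552$, the sets $\Sigma_1+\Sigma_1$ and $\Sigma_1+\Sigma_2$ lie in $[0,\omega_*)$.
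The sets $\Sigma_2+\Sigma_2$ and $\Sigma_2+\Sigma_3$ lie in $(\omega_*,2\omega_*)$.
Finally, $\Sigma_1+\Sigma_3\subset[\omega_*,2\omega_*)$ and $\Sigma_3+\Sigma_3\subset[2\omega_*,3\omega_*)$, and their left endpoints are reached only by the pairs that (NR) allows.
Theorem~\ref{t:stab} applies.

(ii) At $\kappa=\frac32$ and $z=\frac14$, the left side of Eq.~\eqref{e:roots} equals $\frac{11}2\rho-\frac{15}{16}<0$, so $z_-<\frac14$.
For $\kappa$ slightly above $\frac32$ we thus have
\[
\Sigma\subset[0,\tfrac12)\cup[1,\tfrac32)\cup(2,\tfrac52).
\]
This gives (H) and (NR) for the first gap.

For the top gap, $\omega_*/2$ lies just above the bottom of $\Sigma_2$, and $3\omega_*/2>\max\Sigma$. Theorem~\ref{t:unst} applies.
As $\kappa\downarrow\frac32$, we have $\theta_1\to\pi$ and $v\to0$, while $\alpha$ has a positive limit.
In the edge modes of both $\Sigma_2$ and $\Sigma_3$ the s beads are at rest. The a beads move in phase in the former and out of phase in the latter.
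On the contacts (s-a, a-a, a-s), therefore, $a_n\chi_n$ is proportional to $(-1,2\kappa,-1)$, and $|\psi_n|^2\to(\frac12,0,\frac12)$.
Hence $\Gamma$ has a nonzero limit, and $\mathcal N\to\infty$.
\end{proof}

The conditions used in (ii) are open in $(\rho,\kappa)$.
The unstable breathers there have the out-of-phase structure, and the stable ones the in-phase structure.
Neither the gap index nor the phase pattern therefore decides stability.

For the aluminum and steel beads of Ref.~\cite{HK}, the Hertz formula gives $(\rho,\kappa)\approx(0.336,0.774)$, so that
\[
\Sigma\approx[0,0.604]\cup[1,1.293]\cup[1.597,1.690].
\]
Both gaps satisfy (H). Both therefore contain ground states, with no unstable multiplier near $1$ at small action.
Condition (NR) fails. In the top gap, however, Theorem~\ref{t:stab} confines any unstable multipliers to the vicinity of the arcs $68^\circ\le|\arg\mu|\le135^\circ$, so that only oscillatory instabilities are possible.
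Enlarging the steel radius by a factor of $1.5$ divides $\rho$ by $1.5^3$ and $\kappa$ by $1.2^{1/3}$.
This gives $(\rho,\kappa)\approx(0.100,0.729)$, which lies in the stable range (i).

\subsection{Comparison to Other Chains}

For a dimer with masses $m_a<m_s$, we have $\Sigma/\omega_*=[0,\sqrt\rho]\cup[1,\sqrt{1+\rho}]$.
Conditions (H) and (NR) hold for $\rho<\frac14$.
Thus \emph{every granular dimer of mass ratio greater than four has spectrally stable gap breathers of all small actions}.

For longer cells, such as a-a-a-s, let one mass per cell grow while all other parameters stay fixed.
Let $0<\Omega^0_1<\dots<\Omega^0_{P-1}$ be the frequencies of the other $P-1$ beads between clamped neighbors.

\begin{corollary}\label{c:heavy}
Suppose that $\Omega_i^0+\Omega_{i'}^0\ne\Omega_{P-1}^0$ for all $i,i'$.
There are $m_*$ and $I_*>0$ such that, whenever the heavy mass exceeds $m_*$, the top gap ground states exist and are spectrally stable for all $0<I\le I_*$.
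At $I=I_*$, their distance from the band edge is bounded below independently of the heavy mass.
\end{corollary}

\begin{proof}
As the mass grows, the Bloch matrices of $L$ converge, uniformly in $\theta$, to the direct sum of $0$ and the clamped matrix.
The bands shrink to $0,\Omega_1^0,\dots,\Omega_{P-1}^0$, while the $a_n$ are unchanged.
So (H) holds with a fixed $d$, and $c$, $C$, $I_0$ are uniform.
By hypothesis, the limits of $\A$ and $\bar\A$ are finite sets that meet only at $1$.
Hence Eq.~\eqref{e:location} has no solution for $I\le I_*$, with $I_*$ fixed.
Since $b\to0$, Eq.~\eqref{e:freq} gives $\omega\le1-cI_*/2$ at $I=I_*$.
\end{proof}

The stable range thus extends to frequency shifts far larger than the width of the band, beyond the reach of an envelope approximation.
The corollary also identifies a sense in which the top gap is favored.
There (H) is automatic, and only the resonances $\Omega_i^0+\Omega_{i'}^0=\omega_*$ must be avoided.
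In a lower gap, one must check (H) and avoid every multiple of $\omega_*$ up to $2\max\Sigma$.

\section{Conclusions and Future Challenges}

We have constructed gap breathers in Hertzian chains of arbitrary period, and proved that they are spectrally stable on the infinite lattice under a condition that can be read off the linear spectrum.
The minimax property excludes instabilities near the multiplier $1$, and Krein signatures exclude those away from phonon resonances.
At a subharmonic resonance we found the threshold and growth rates of an instability.
The ordering of gaps observed in Ref.~\cite{HK} can consequently be reversed by a change of materials.

Our results concern strains that are small compared with the precompression, and spectral rather than nonlinear stability.
They apply to ground states, which we have not identified with particular numerically continued branches.
When (NR) fails and Theorem~\ref{t:unst} produces no multiplier, as for the original aluminum--steel trimer, we locate the possible instabilities but do not decide whether they occur.
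It would be of interest to settle that case, and to follow the ground states to the amplitudes at which contacts open.

\appendix
\section{Appendix: The Small-Action Profile}

Here constants may depend on the chain.
Let $\varphi(\theta)$ be a smooth family of Bloch eigenvectors near $\theta_0$, with unit norm over one cell.
For $f$ with Fourier transform supported in $|\kappa'|\le\eps^{-1/2}$, define
\begin{equation}\label{e:synth}
(Jf)_n=\sqrt{\frac\eps{2\pi}}\int\hat f(\kappa')\,\varphi_n(\theta_0+\eps\kappa')\,d\kappa' .
\end{equation}
By Parseval's identity, $J$ is an isometry into $\ell^2$.
Moreover, $Jf$ differs from $\sqrt\eps\,\varphi_n(\theta_0)f(\eps l)$ by $O(\eps\|\partial_Xf\|)$ in $\ell^2$.

Let $\phi=\re(We^{i\tau})$ be a minimizer, and let $\hat W_i(\theta)$ be the Bloch coefficients of $W$. Then
\begin{equation}\label{e:coerc}
\int|\theta-\theta_*|^2|\hat W_j|^2d\theta+\sum_{i>j}\int|\hat W_i|^2d\theta\le CT .
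\end{equation}
The Cauchy--Schwarz inequality gives $\|Z\|_\infty^2\le C(\sqrt{IT}+T)$.
On the other hand, $T\le C\|Z\|_4^4\le CI\|Z\|_\infty^2$ by Eq.~\eqref{e:apriori}.
Hence $T\le C\eps^3$, $\|Z\|_\infty\le C\eps$ and $\|Z\|_4^4\le C\eps^3$.
Equation~\eqref{e:shift} now yields $\omega=1+O(\eps^2)$. Also, $\|r\|_\X=O(\eps^{3/2})$.

Write $W=\sqrt\eps\,Jf+W_1$, where the first term is the part of band $j$ with $|\theta-\theta_*|\le\sqrt\eps$.
By Eq.~\eqref{e:coerc}, $\|W_1\|=O(\eps)$, $\|W_1\|_\infty=O(\eps^{5/4})$, and $f$ is bounded in $H^1(\mathbb R)$.
By Eq.~\eqref{e:apriori}, $\|f\|^2\to2\alpha^2$. Thus
\[
Z_n=\eps\chi_nf(\eps l)+O(\eps^{5/4}),
\]
and the remainder is $O(\eps)$ in $\ell^2$.

The sequence $a_n\chi_n^2f(\eps l)^2$ has Bloch phases $|\theta|\le2\sqrt\eps$.
In Eq.~\eqref{e:quartic} we may therefore replace $\Lt$ by $\Lt_0$ at leading order, and the sum over cells by an integral.
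This gives $N_1(\phi)=\frac14\eps^3\gamma\|f\|_4^4+o(\eps^3)$.
Taking $s=0$ in Eq.~\eqref{e:expand},
\[
e(I)\ge I+\tfrac14\eps^3\,[\mathcal E(f)+o(1)],\qquad \mathcal E(f)=D\|\partial_Xf\|^2-\gamma\|f\|_4^4 .
\]
Conversely, use as a test function the packet built from the cutoff of $\alpha\sech X$, normalized so that $\|\phi\|^2=I$.
For it, $N_\omega=N_1+O(|s|\eps^3)$, so the maximum of Eq.~\eqref{e:expand} exceeds its value at $s=0$ by $O(\eps^5)$. Hence
\[
e(I)\le I+\tfrac14\eps^3\,[\mathcal E(\alpha\sech)+o(1)].
\]

By Ref.~\cite{CL}, the function $\alpha\sech X$ minimizes $\mathcal E$ at $\|f\|^2=2\alpha^2$.
Every minimizing sequence converges to it in $H^1$, after translations and phase rotations.
The two bounds show that the envelopes $f$ form such a sequence as $\eps\to0$.
The translations can be rounded to multiples of $\eps$, i.e., to whole cells, and Eq.~\eqref{e:profile} follows.

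\end{document}
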